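\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\CC{\mathcal C}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\ve{\varepsilon}
\def\ds{\displaystyle}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[The squeezing function of convex domains]
{The optimal order of the squeezing function of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The squeezing function of a convex domain in $\C^n$ without
complex lines is proved to be at least $1/(12\sqrt n),$ which is optimal up to
an absolute factor. The same problem for the quotient of the Eisenman volumes is
solved with the asymptotically sharp constant.
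\end{abstract}

\maketitle

Throughout, $n\ge2,$ $\B_n$ is the unit ball of $\C^n,$ $\D$ is the unit disc, and
$\la z,w\ra=\sum z_j\overline w_j.$ Given a domain $D\subset\C^n$ and $z\in D,$ the
squeezing function $s_D(z)$ is the supremum of the numbers $r$ such that
$$f(z)=0\quad\mbox{and}\quad r\B_n\subset f(D)\subset\B_n$$
for some injective holomorphic map $f$ (it is $0$ if no such map exists). Call $D$
nondegenerate if it contains no complex lines, and put
$$\kappa_n=\inf\{s_D(z):D\subset\C^n\mbox{ is a nondegenerate convex domain},\ z\in D\}.$$

The work of S. Frankel \cite{Fr} implies that $\kappa_n>0;$ see also \cite{KZ}.
N. Nikolov and L. Andreev \cite{NA} extended this to $\C$-convex domains, that is, to
domains whose nonempty intersections with complex lines are connected and simply connected.

G. Bharali and N. Nikolov \cite{BN} obtained the explicit estimate
$$\kappa_n\ge\frac1{\sqrt n\,(2c_n+1)},\qquad c_n=\sqrt{\frac{4^n-1}3},$$
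and a similar one, with $4c_n+2$ in place of $2c_n+1,$ in the $\C$-convex case. To our
knowledge, no bound decaying slower than exponentially has been known. They posed the
problem of computing the optimal constants.

In the other direction, $s_{\D^n}=1/\sqrt n$ by a result of H. Alexander \cite{Al}, and
F. John's theorem \cite{Jo} gives $s_D(0)\ge1/\sqrt n$ for every bounded balanced convex
domain. This suggests that $\kappa_n=1/\sqrt n.$ It turns out that this guess has the right
order, although it is false in every dimension $n\ge 2.$

\begin{theorem}\label{main} For every $n\ge2,$
$$\frac1{12\sqrt n}\le\kappa_n<\frac1{\sqrt n}.$$
Moreover, $\ds\limsup_{n\to\infty}\sqrt n\,\kappa_n\le\frac1{\sqrt2}.$
\end{theorem}

Thus the problem from \cite{BN} is solved for convex domains up to an absolute factor.
We do not find the exact value of $\kappa_n.$
\smallskip

For the upper bounds, we compare $s_D$ with a quotient of volumes, as in \cite{Nik}. Consider the Carath\'eodory-Eisenman
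and Kobayashi-Eisenman volumes
$$\CC_D(z)=\sup\{|Jf(z)|:f\in\O(D,\B_n),\ f(z)=0\},$$
$$\K_D(z)=\inf\{|Jg(0)|^{-1}:g\in\O(\B_n,D),\ g(0)=z\},$$
and the biholomorphic invariant $q_D=(\CC_D/\K_D)^{1/n}.$ Testing them with an
embedding $f$ as above and with $g=f^{-1}(r\,\cdot)$ gives the inequality
\begin{equation}\label{sq}
s_D\le q_D
\end{equation}
from \cite{DGZ}. In \cite{Nik}, it is applied through a model domain, whose extremal
maps are used to recognize the largest value, $q=1.$ We use extremal maps and an explicit
example to find the smallest value instead.

Explicit universal lower bounds for $q_D$ on convex and $\C$-convex domains were given
by D. Kar \cite{Kar}. Part (a) below is asymptotically the best possible one in the
convex case.

\begin{theorem}\label{vol} {\rm(a)} If $D\subset\C^n$ is a nondegenerate convex domain, then
$$q_D\ge\frac1{\sqrt{2n}}.$$

{\rm(b)} Let $M_n=\{z\in\C^n:\re z_1+|\re z_2|+\dots+|\re z_n|<1\}.$ Then $M_n$ is a
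nondegenerate convex domain, and $\sqrt{2n}\,q_{M_n}(0)\to1$ as $n\to\infty.$

{\rm(c)} For every $n\ge2,$ there is a bounded convex domain $0\in D\subset\C^n$ with
$q_D(0)<1/\sqrt n.$
\end{theorem}

For $\C$-convex domains, we obtain the optimal order for $q_D$ and a polynomial bound
for $s_D.$ The optimal order for $s_D$ in this class is left open.

\begin{proposition}\label{cc} If $D\subset\C^n$ is a nondegenerate $\C$-convex domain, then
$$q_D\ge\frac1{4\sqrt n}\quad\mbox{and}\quad s_D\ge\frac1{4n+2\sqrt n}.$$
If $D$ is convex, then also $s_D\ge1/(2n+\sqrt n).$
\end{proposition}

The last two bounds improve the respective ones of \cite{BN} in every dimension.
\smallskip

Two tools will be needed. The first is the linear counterpart of the extremal problem
for $\CC_D,$ namely John's decomposition \cite{Jo}. Let $K$ be a compact set spanning $\C^n.$
After replacing $K$ by an invertible linear image, we have
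\begin{equation}\label{john}
K\subset\overline\B_n,\qquad\sum_{j=1}^Np_j|\la z,u_j\ra|^2=\frac{|z|^2}n,\quad z\in\C^n,
\end{equation}
for some unit vectors $u_j\in K$ and some $p_j>0$ with $\sum p_j=1.$ To see this, maximize
the determinant over the convex hull of the matrices $uu^*,$ $u\in K,$ and normalize $K$ so
that the maximum is attained at $I/n=\sum p_ju_ju_j^*.$ Differentiating along the segment
from $I/n$ to $uu^*$ gives $|u|\le1,$ and taking traces gives $|u_j|=1.$

It is easy to build from \eqref{john} a bounded map with large Jacobian, but such a map
need not be injective. The second tool overcomes this. It spreads out the measure
$\sum p_j\delta_{u_j},$ losing only a half of its second moments, in such a way that
logarithms of affine functions are controlled independently of $n$ and $N.$ Below $\E$ is the
expectation, and all logarithms and powers are the principal ones.

\begin{proposition}\label{rand} Let $u_1,\dots,u_N\in\C^n,$ $p_j>0,$ $\sum p_j=1,$ and
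$b=\sum p_ju_j.$ There is a random vector $U,$ with values in the convex hull of
$u_1,\dots,u_N,$ such that $\E U=b$ and, for every $v\in\C^n,$
\begin{equation}\label{mom}
\E|\la v,U\ra|^2=\frac12\sum_{j=1}^Np_j|\la v,u_j\ra|^2+\frac12|\la v,b\ra|^2.
\end{equation}
Moreover, if $\re\la z,u_j\ra<1$ for all $j,$ then
\begin{equation}\label{log}
\big|\E\big[\log(1-\la z,U\ra)\,\la U-b,v\ra\big]\big|^2\le\pi^2\,\E|\la U-b,v\ra|^2.
\end{equation}
\end{proposition}

The weights defining $U$ are J.F.C. Kingman's normalized stable weights \cite{Ki}, whose
moments are classical. Estimate \eqref{log} is in the spirit of the dimension-free
inequalities for polynomials on convex bodies, see \cite{CW}. The proof of
Theorem \ref{vol}(a) uses Hahn--Banach duality, as H. Royden and P.-M. Wong did for
extremal discs \cite{RWK}.
\smallskip

\noindent{\it Proof of Theorem \ref{vol}.} (a) We may take the base point to be $0\in D.$
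Since $\K_D(0)\le\K_{D\cap k\B_n}(0),$ and $\CC_{D\cap k\B_n}(0)\to\CC_D(0)$ as
$k\to\infty$ by Montel's theorem, we may also assume that $D$ is bounded.

Let $f$ be extremal for $\CC_D(0).$ After a linear change of coordinates, $f'(0)=I,$ so
$\CC_D(0)=1.$ If $\Phi$ is any other competitor, then so is $(1-t)f+t\Phi$ for $0\le t\le1.$
Differentiating its Jacobian at $t=0,$ we get $\re\tr\Phi'(0)\le n.$

Let $\mathcal A=\O(D)\cap C(\overline D).$ We have shown that $\Phi\mapsto\tr\Phi'(0)$ has
norm at most $n$ on $\{\Phi\in\mathcal A^n:\Phi(0)=0\},$ equipped with the norm
$\max_{\overline D}|\Phi|.$ By the Hahn--Banach and Riesz theorems, there are a positive
measure $\sigma$ on $\overline D$ of mass at most $n$ and a Borel map
$h:\overline D\to\partial\B_n$ such that
\begin{equation}\label{dual}
\tr\Phi'(0)=\int\la\Phi,h\ra\,d\sigma,\qquad\Phi\in\mathcal A^n,\ \Phi(0)=0.
\end{equation}
By convexity, $f^r=f(r\,\cdot)\in\mathcal A^n$ for $0<r<1.$ Then \eqref{dual} gives
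$$\int|f^r-h|^2d\sigma\le2n-2rn,$$
so $f^r\to h$ in $L^2(\sigma)$ as $r\to1.$

Let $\varphi\in\mathcal A,$ and let $e_1,\dots,e_n$ be the standard basis. Applying
\eqref{dual} to $\Phi=\varphi f^r_ie_j$ and letting $r\to1,$ we obtain
\begin{equation}\label{id1}
\int\varphi h_i\overline h_j\,d\sigma=\varphi(0)\delta_{ij}.
\end{equation}
Summation over $i=j$ yields the first of the identities
\begin{equation}\label{id2}
\int\varphi\,d\sigma=n\varphi(0),\qquad\int\varphi h_i\,d\sigma=\int\varphi h_ih_j\,d\sigma=0.
\end{equation}
The other two follow by applying the first to $\varphi f^r_i$ and $\varphi f^r_if^r_j$
and letting $r\to1.$

Put $\rho=1/\sqrt{2n}.$ For $z\in\B_n$ and $w\in\overline D,$ set $\tau=\la z,h(w)\ra$ and
$$P(z,w)=(\rho+\re\tau)^2=\rho^2+\rho(\tau+\overline\tau)+\frac{\tau^2+\overline\tau^2}4+\frac{|\tau|^2}2.$$
By \eqref{id1} and \eqref{id2} with $\varphi=1,$
$$\int P(z,w)\,d\sigma(w)=\frac{1+|z|^2}2<1.$$
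As $P\ge0$ and $D$ is a convex domain containing $0,$ the point
$$g(z)=\int w\,P(z,w)\,d\sigma(w)$$
belongs to $D.$ Now use \eqref{id1} and \eqref{id2} with $\varphi=w_k.$ They show that the
terms $\rho^2,$ $\overline\tau,$ $\overline\tau^2$ and $|\tau|^2$ do not contribute to $g.$
Also, $\int w_k\overline h_j\,d\sigma=\delta_{jk}$ by \eqref{dual}. Therefore
$$g(z)=\rho z+\frac14\int w\,\la z,h(w)\ra^2d\sigma(w).$$
So $g$ is holomorphic, $g(0)=0$ and $g'(0)=\rho I.$ Hence $\K_D(0)\le\rho^{-n},$ that is,
$q_D(0)\ge\rho.$
\smallskip

(b) The convex domain $M_n$ is contained in
$$\{\re z_1<1,\ \re(z_1+z_j)<1\mbox{ for }j\ge2\},$$
so it is nondegenerate. By (a), only an upper estimate for $q_{M_n}(0)$ is needed.

Note that $\re\frac{2\lambda}{1+\lambda}<1$ on $\D.$ Hence the discs
$$\lambda\mapsto\frac{2\lambda}{1+\lambda}e_1,\qquad
\lambda\mapsto\frac{2(\lambda e_j-\lambda^2e_1)}{1-\lambda^2},\quad j\ge2,$$
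lie in $M_n;$ on the latter, $z_1\pm z_j=\pm2\lambda/(1\pm\lambda).$ By the Schwarz lemma,
$|f'(0)e_j|\le1/2$ for all $j$ and every competitor $f$ for $\CC_{M_n}(0).$ Hadamard's
inequality gives
\begin{equation}\label{cm}
\CC_{M_n}(0)\le2^{-n}.
\end{equation}

Let $g\in\O(\B_n,M_n),$ $g(0)=0.$ Precomposing $g$ with a unitary map, we may assume that
$A=g'(0)$ is Hermitian and positive semidefinite. The functions $g_1$ and $g_1\pm g_j$
($j\ge 2$) have real parts less than $1.$ By Carath\'eodory's coefficient inequality, all the
homogeneous parts of $g_1,\dots,g_n$ are bounded by $2$ on $\B_n.$ A monomial of degree $d$
involves at most $d$ variables, so by Cauchy's estimate its coefficient in any $g_j$ has modulus
at most $2d^{d/2}.$

Let $\ve_j,\ve'_j$ ($1\le j\le n$) be independent uniform random signs, and
$\xi_j=(\ve_j+i\ve'_j)/\sqrt{2n}.$ Then $|\xi|=1,$ and the function
$$\gamma(\lambda)=\E\Big[g_1(\lambda\xi)+\sum_{j=2}^n\ve_jg_j(\lambda\xi)\Big]
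=\sum_{d\ge1}\gamma_d\lambda^d$$
satisfies $\re\gamma<1$ on $\D.$ In particular, $|\gamma_d|\le2.$ Moreover,
$\gamma_1=(\tr A-A_{11})/\sqrt{2n}\ge0$ and $A_{11}\le2.$

We claim that $|\gamma_d|\le C_d/\sqrt n$ for $d\ge2,$ where $C_d$ depends only on $d.$ Indeed,
$\E\xi_k^l=0$ unless $4$ divides $l,$ and $\E\ve_j\xi_j^l=0$ unless $l$ is odd. So a monomial
of degree $d$ in $g_1$ can contribute to $\gamma_d$ only if it involves at most $d/4$ variables.
A monomial in $g_j,$ $j\ge2,$ can contribute only if $d$ is odd and the monomial involves
$z_j$ and at most $\lfloor(d-1)/4\rfloor$ other variables. Each monomial contributes at most
$2d^{d/2}n^{-d/2}.$ Thus the total contribution of $g_1$ is $O(n^{-d/4}),$ and that of
$g_2,\dots,g_n$ is zero for even $d$ and
$$O\big(n^{1+\lfloor(d-1)/4\rfloor-d/2}\big)=O(n^{-1/2})$$
for odd $d\ge3.$ The claim is proved.

For each $r\in(0,1),$ it follows that
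$$r\gamma_1<1+\sum_{d\ge2}\min\{2,C_d/\sqrt n\}\,r^d,$$
and the sum tends to $0$ as $n\to\infty.$ Hence $\gamma_1\le1+o(1)$ uniformly in $g,$ and
$$(\det A)^{1/n}\le\frac{\tr A}n\le(1+o(1))\sqrt{\frac2n}.$$
Together with \eqref{cm}, this gives $q_{M_n}(0)\le(1+o(1))/\sqrt{2n}.$
\smallskip

(c) For $N\ge4,$ the Schwarz--Christoffel map
$$\omega(\lambda)=\int_0^\lambda(1-t^N)^{-2/N}dt=\lambda+\frac2{N(N+1)}\lambda^{N+1}+\cdots$$
sends $\D$ conformally onto a regular $N$-gon $\Omega\subset2\D.$ Let $\mu$ be the Minkowski
functional of $\Omega,$ and $D=\{z\in\C^n:\sum\mu(z_j)<1\}.$ The discs $\omega e_j$ show,
as above, that $\CC_D(0)\le1.$

Suppose that $q_D(0)\ge1/\sqrt n.$ Since $D$ is bounded and convex, there is an extremal map
$g$ for $\K_D(0).$ We may assume that $A=g'(0)$ is positive definite. Then
$\det A\ge n^{-n/2},$ whence $\tr A\ge\sqrt n.$ Let $\theta_1,\dots,\theta_n$ be independent
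uniform $N$-th roots of unity, and
$$\gamma(\lambda)=\E\la g(\lambda\theta/\sqrt n),\theta\ra.$$
As $\Omega$ is convex and invariant under these roots, $\gamma\in\O(\D,\Omega).$ Also,
$\gamma(0)=0$ and $\gamma'(0)=\tr A/\sqrt n\ge1.$ By the Schwarz lemma, $\gamma=\omega.$

Only the $n^2$ monomials $z_jz_k^N$ in $g_j$ contribute to the coefficient of $\lambda^{N+1}$
in $\gamma.$ Since $|g_j|<2,$ Cauchy's estimate bounds their coefficients by
$2\sqrt{N+1}\,(1+1/N)^{N/2}<4\sqrt{N+1}.$ So
$$\frac2{N(N+1)}\le4\sqrt{N+1}\;n^{2-(N+1)/2},$$
which fails for large $N.$\qed
\smallskip

\noindent{\it Proof of Proposition \ref{cc}.} Let $0\in D$ be the base point, and
$$K=\{u\in\C^n:\la z,u\ra\ne1\mbox{ for all }z\in D\}.$$
This set is compact. We use two facts from \cite[Section 2.3]{APS}: through each point outside
a $\C$-convex domain there passes a complex hyperplane missing the domain, and the image of
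the domain under a nonzero linear functional is simply connected.

By the first fact, $D=\{z:\la z,u\ra\ne1\mbox{ for all }u\in K\}.$ In particular, $K$ spans
$\C^n.$ By the second, for $u\in K\setminus\{0\}$ there is a conformal map $\varphi_u$ of $\D$
onto $\{\la z,u\ra:z\in D\}$ with $\varphi_u(0)=0$ and $\varphi_u'(0)>0.$ It omits $1,$ so
Koebe's theorems give
$$\varphi_u'(0)\le4,\qquad|\varphi_u(\lambda)|\le\frac{4|\lambda|}{(1-|\lambda|)^2}.$$
If $D$ is convex, then $\varphi_u$ is a convex map, and
$|\varphi_u(\lambda)|\le2|\lambda|/(1-|\lambda|).$

A linear change $z\mapsto Lz$ replaces $K$ by $(L^*)^{-1}K,$ so we may assume \eqref{john}.
Then $\B_n\subset D$ and $\K_D(0)\le1.$ By \eqref{john} and the Cauchy--Schwarz inequality,
$$f(z)=\frac{\sqrt n}4\sum_{j=1}^Np_j\,\varphi_{u_j}'(0)\,\varphi_{u_j}^{-1}(\la z,u_j\ra)\,u_j$$
maps $D$ into $\B_n.$ Since $f(0)=0$ and $f'(0)=I/(4\sqrt n),$ we get $q_D(0)\ge1/(4\sqrt n).$

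To estimate $s_D,$ we follow \cite{BN}, but use an Auerbach basis instead of the minimal
basis. Choose $n$ vectors of $K$ whose determinant has maximal modulus, and change
coordinates so that they become $e_1,\dots,e_n.$ By Cramer's rule, $K\subset\overline\D^n.$ Hence
$\{\sum|z_j|<1\}\subset D.$ The map $z\mapsto(\varphi_{e_j}^{-1}(z_j))_{j=1}^n$ embeds $D$ into
$\D^n\subset\sqrt n\,\B_n.$ Its image contains $r\B_n$ provided that $4\sqrt n\,r\le(1-r)^2,$
and in the convex case provided that $2\sqrt n\,r\le1-r.$ It remains to take $r=1/(4\sqrt n+2)$
and $r=1/(2\sqrt n+1),$ respectively.\qed
\smallskip

\noindent{\it Proof of Proposition \ref{rand}.} Let $G_1,\dots,G_N$ be independent standard
real Gaussian variables, and
$$S_j=\frac{p_j^2}{2G_j^2},\qquad T=\sum_{j=1}^NS_j,\qquad U=\frac1T\sum_{j=1}^NS_ju_j.$$
Each $S_j$ has a L\'evy distribution:
\begin{equation}\label{lap}
\E e^{-tS_j}=e^{-p_j\sqrt t},\qquad\re t>0.
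\end{equation}
So $T$ has the same law as $1/(2G_1^2).$ In particular, $\E T^{-s}<\infty$ for $s>-1/2.$

Differentiating \eqref{lap}, we get, for $t>0,$
$$\E[S_je^{-tT}]=p_j\,\E[Te^{-tT}],\qquad
\E[S_iS_je^{-tT}]=\Big(\frac{p_ip_j}{4t}+\frac{\delta_{ij}p_j}{4t^{3/2}}\Big)e^{-\sqrt t}.$$
By the uniqueness of the Laplace transform, the first identity means that the conditional
expectation of $S_j/T$ given $T$ is $p_j.$ Therefore
\begin{equation}\label{orth}
\E U=b,\qquad\E[(U-b)\log T]=0.
\end{equation}
Multiply the second identity by $t$ and integrate over $(0,\infty).$ This gives
$\E[S_iS_j/T^2]=(p_ip_j+\delta_{ij}p_j)/2,$ and \eqref{mom} follows.

Now let $\zeta_j=1-\la z,u_j\ra$ have positive real parts, and set
$$X=\sum_{j=1}^N\zeta_jS_j=T(1-\la z,U\ra),\qquad a=\sum_{j=1}^Np_j\sqrt{\zeta_j}.$$
Then $\re a>0$ and $cT\le\re X\le|X|\le CT,$ where $c,C>0$ depend on $z.$ By \eqref{lap},
$\E e^{-tX}=e^{-a\sqrt t}$ for $t>0.$ So, for $s>0,$ Fubini's theorem gives
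$$\E X^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-a\sqrt t}dt
=\frac{\Gamma(1+2s)}{\Gamma(1+s)}\,a^{-2s}.$$
The outer terms are holomorphic for $\re s>-1/2,$ so they agree near $s=0.$ Take their
second logarithmic derivatives at $0,$ and recall that $(\log\Gamma)''(1)=\pi^2/6.$ For
$Y=\log X-\E\log X,$ we obtain
$$\E Y^2=(4-1)\frac{\pi^2}6=\frac{\pi^2}2,$$
whatever $z$ is. Since $|\arg X|<\pi/2,$ we also have $\E(\im Y)^2\le\pi^2/4.$ Hence
$$\E|Y|^2=\re\E Y^2+2\,\E(\im Y)^2\le\pi^2.$$
Finally, $\log(1-\la z,U\ra)=\log X-\log T,$ so \eqref{orth} implies that
$$\E\big[\log(1-\la z,U\ra)\,\la U-b,v\ra\big]=\E\big[Y\la U-b,v\ra\big].$$
The Cauchy--Schwarz inequality yields \eqref{log}.\qed
\smallskip

\noindent{\it Proof of Theorem \ref{main}.} The upper bounds follow from \eqref{sq} and
Theorem \ref{vol}(b),(c).

For the lower bound, let $D$ be a nondegenerate convex domain with base point $0.$ Its polar
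$$K=\{u\in\C^n:\re\la z,u\ra<1\mbox{ for all }z\in D\}$$
is compact and convex, and $D=\{z:\re\la z,u\ra<1\mbox{ for all }u\in K\}.$ So $K$ spans
$\C^n,$ and after a linear change of coordinates we have \eqref{john}. Let $U$ be given by
Proposition \ref{rand}. It takes values in $K,$ and \eqref{john} and \eqref{mom} imply that
$$\max_{u\in K}|\la z,u\ra|^2\le2n\,\E|\la z,U\ra|^2,\qquad z\in\C^n.$$
This inequality and \eqref{log} are preserved when $z$ is replaced by $Lz,$ and $u,U,b$ by their
images under $(L^*)^{-1}.$ So, after one more linear change, we may assume that
$$\E|\la z,U\ra|^2=|z|^2,\qquad K\subset\sqrt{2n}\,\overline\B_n,\qquad
b=\beta e_1,\quad0\le\beta\le1.$$
In particular, $\rho\B_n\subset D$ for $\rho=1/\sqrt{2n}.$

Define a holomorphic map $F:D\to\C^n,$ with $F(0)=0,$ by
$$F(z)=-\E\big[\log(1-\la z,U\ra)\,U\big].$$
We shall see that it is injective, covers a ball of radius comparable to $\rho,$ and takes
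values in a cylinder of bounded width.

Injectivity follows by the Noshiro--Warschawski argument. For $z,w\in D,$
\begin{equation}\label{mon}
\re\la F(z)-F(w),z-w\ra=\E\int_0^1\re\frac{|\la z-w,U\ra|^2}{1-\la w+t(z-w),U\ra}\,dt.
\end{equation}
The denominator has positive real part, because $D$ is convex and $U\in K.$ So \eqref{mon} is
positive if $z\ne w.$

Next, take $w=0$ and $|z|<\rho$ in \eqref{mon}. Then $|\la z,U\ra|<1,$ whence
$\re(1-t\la z,U\ra)^{-1}\ge(1+t)^{-1}.$ It follows that $|F(z)|\ge|z|\log2.$ Since $F$ is open,
\begin{equation}\label{in}
r\B_n\subset F(D),\qquad r=\frac{\log2}{\sqrt{2n}}<0.35.
\end{equation}

To bound the image, write $F=\beta me_1+W,$ where
$$m(z)=-\E\log(1-\la z,U\ra),\qquad W(z)=-\E\big[\log(1-\la z,U\ra)\,(U-b)\big].$$
Clearly, $|\im m|<\pi/2.$ By \eqref{log},
$$|\la W(z),v\ra|^2\le\pi^2\big(|v|^2-\beta^2|v_1|^2\big),\qquad z\in D,\ v\in\C^n.$$
Taking first $v\perp e_1$ and then $v=e_1,$ we find that on $D$
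$$\sum_{j=2}^n|F_j|^2\le\pi^2,\qquad
|\im F_1|\le\frac\pi2\beta+\pi\sqrt{1-\beta^2}\le\frac{\pi\sqrt5}2.$$
As $F$ is open, in fact $|\im F_1|<\pi\sqrt5/2.$

The function $\psi(\lambda)=\sqrt{20}\tanh(\lambda/\sqrt{20})$ maps the strip
$|\im\lambda|<\pi\sqrt5/2$ conformally onto $\sqrt{20}\,\D.$ Therefore
$$f=(\psi\circ F_1,F_2,\dots,F_n)$$
is a holomorphic embedding of $D$ with $f(0)=0$ and $|f|^2<20+\pi^2<30.$ The power series of
$\psi^{-1}$ shows that
$$|\psi^{-1}(\lambda)|\le\frac{|\lambda|}{1-|\lambda|^2/20}\le\frac{|\lambda|}{0.99},
\qquad|\lambda|\le0.35.$$
By \eqref{in}, $f(D)$ contains $0.99\,r\B_n.$ Consequently,
$$s_D(0)\ge\frac{0.99\log2}{\sqrt{60n}}>\frac1{12\sqrt n},$$
which completes the proof.\qed

\end{document}
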